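\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\n}{\medskip\noindent}
\newcommand{\QED}{\par\nopagebreak\rightline{QED}}
\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}

\title{Rank and curvature of ordinary webs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalier and Lehmann gave an optimal bound $\pi'(n,d)$ for the rank of an
ordinary $d$-web of codimension one in dimension $n$. When
$d=\binom{n-1+k_0}{k_0}$, they also identified the abelian relations with the
horizontal sections of a bundle of rank $\pi'(n,d)$.

We deduce the bound and the bundle from one lemma on the linear independence of
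powers of first integrals. The connection is the derivative with respect to the
centre of a Taylor expansion, and optimality comes from a Vandermonde
determinant. No prolongation theory is used.

We also show by an example that one maximal rank condition, treated as automatic
in the original preprint, must be part of the definition of an ordinary web.
\end{abstract}

\section{Introduction}

Consider a holomorphic $d$-web of codimension one on a manifold of dimension $n$,
with $d>n\geq2$. We work on its regular part $M_0$, which we take to be
connected. Near each point of $M_0$, the web consists of $d$ foliations
$\mathcal F_i$, given by submersions $u_i$ whose differentials are pairwise
non-proportional. We ask only for {\bf weak general position}: the $du_i$ span
every cotangent space.

Call a local family $\omega=(\omega_1,\dots,\omega_d)$ of holomorphic $1$-forms
{\bf admissible} if each $\omega_i$ is closed and vanishes on the leaves of
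$\mathcal F_i$. It is an {\bf abelian relation} if in addition its trace
$\Tr\omega=\sum_i\omega_i$ is zero. The {\bf rank} of the web is the largest
dimension of the space of germs of abelian relations at a point of $M_0$.

Put $c(n,h)=\binom{n-1+h}{h}$, define $k_0$ by $c(n,k_0)\leq d<c(n,k_0+1)$, and
put
$$\pi'(n,d)=\sum_{h=1}^{k_0}\bigl(d-c(n,h)\bigr).$$
The web is {\bf ordinary} if, outside a nowhere dense analytic set $S$, the
symmetric powers $(du_1)^h,\dots,(du_d)^h$ span a space of dimension
$\min(d,c(n,h))$ for every $h\geq1$. Our aim is a short, self-contained proof of
the two main theorems of Cavalier and Lehmann ([CL]).

\begin{theorem}\label{bound}
An ordinary $d$-web in dimension $n$ has rank at most $\pi'(n,d)$. For all
$d>n\geq 2$, some ordinary web has exactly this rank.
\end{theorem}

\begin{theorem}\label{connection}
Suppose that the web is ordinary and that $d=c(n,k_0)$. Over $M_0\setminus S$,
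the formal abelian relations of order $k_0-2$ form a holomorphic vector bundle
$\mathcal E$ of rank $\pi'(n,d)$. It carries a holomorphic connection $\nabla$
such that $\omega\mapsto j^{k_0-2}\omega$ maps the germs of abelian relations
isomorphically onto the germs of horizontal sections. The web has rank
$\pi'(n,d)$ if and only if $\nabla$ is flat.
\end{theorem}

For $n=2$, the first theorem is Bol's bound. The second is then due to Blaschke
and Dubourdieu for $d=3$, and to Pantazi ([Pa]) and H\'enaut ([H]) for all $d$.

The proofs in [CL] compute the successive prolongations of a differential
operator. The connection is supplied by a lemma of Spencer--Goldschmidt theory
on iterated jet bundles. Optimality rests on a genericity argument and on a
formula for the rank of affine webs taken from [T]. Dufour and Lehmann ([DL1],
[DL2]) shortened the computation by using first integrals, but they keep both a
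recursion over multi-indices and the iterated jet bundles. The inequality alone
has a short proof by Pereira and Pirio ([PP], section 2.2; [Pe], section 2).
Following Tr\'epreau ([T]), they filter the abelian relations by their order of
vanishing and look at leading terms.

Our proof has three steps.

\smallskip
-- Lemma \ref{key} shows that $\pi'(n,d)$ of the Taylor coefficients of an abelian
relation determine all the others. This is the leading term argument just
mentioned, and we claim no new idea for the inequality by itself. Stated in terms
of a basis, however, the argument needs no filtration and gives the bundle
$\mathcal E$ as well, so that the recursion is no longer needed.

-- We define $\nabla$ by differentiating with respect to the centre of the
expansion, and recover an abelian relation from a horizontal section by
integrating along a segment. This replaces the prolongations and the iterated jet
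bundles, and it is the main simplification.

-- One explicit web, written down for all $n$ and $d$ at once, attains the bound.

\smallskip
The above definition of an ordinary web is that of [Pe] and [DL2]. It differs from
the wording of [CL] (we refer throughout to the arXiv version) in two ways.
First, [CL] asserts and uses the condition for $h>k_0$ instead of assuming it.
This is correct if $d=c(n,k_0)$ (lemma \ref{S}), but in general the bound is false
without the assumption (section \ref{nine}). Second, for $d<c(n,2)$, [CL] uses
another definition, for which the bound is $0$. That version is proved in section
\ref{small}.

\section{Notations and background}

\subsection{Taylor coefficients}

For $m\in M_0$, let $\mm$ be the ideal of germs of functions vanishing at $m$.
Then
$$\dim\ \mm/\mm^{k+1}=c(n,1)+\dots+c(n,k).$$
Put $t_i=u_i-u_i(m)$ and $l_i=du_i(m)$, so that the leading term of $t_i^h$ is
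$l_i^h$. A closed form vanishing on the leaves of $\mathcal F_i$ is locally the
differential of a function of $u_i$. Hence the admissible germs at $m$ are the
families
$$\omega_i=d\Bigl(\sum_{h\geq1}a_{ih}\,t_i^h\Bigr),\qquad 1\leq i\leq d,$$
given by arbitrary convergent series. We call the $a_{ih}$ the
\emph{coefficients} of $\omega$ at $m$. To give the jet $j_m^{k-1}\omega$ is to
give the coefficients with $h\leq k$.

\subsection{Formal abelian relations}

\begin{definition}
A \emph{formal abelian relation of order $q\geq0$} at $m$ is the $q$-jet of an
admissible germ $\omega$ such that $j^q_m(\Tr\omega)=0$. These jets form a vector
space $E_q(m)$.
\end{definition}

In terms of coefficients, $E_{k-1}(m)$ is the space of solutions of
\begin{equation}\label{formal}
\sum_{h=1}^{k}\sum_{i=1}^d a_{ih}\,t_i^h\equiv0 \pmod{\mm^{k+1}}.
\end{equation}

\begin{remark}\rm
This is the space written $R_{q-1}$ in [CL]. There one takes the $q$-jets of
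families $\omega_i=f_i\,du_i$ with $\Tr\omega=0$ and $j_m^{q-1}(d\omega_i)=0$.
Since the $du_i$ span the cotangent bundle, the first condition gives the same
jets as $j^q_m(\Tr\omega)=0$. In coordinates one of which is $t_i$, the second
says that the Taylor polynomial of degree $q$ of $f_i$ involves $t_i$ only.
Replacing $f_i$ by this polynomial makes $\omega_i$ closed and preserves its
$q$-jet.
\end{remark}

\section{The analytic set $S$}

Let $r_h(m)$ be the dimension of the span of $l_1^h,\dots,l_d^h$. The set $S_h$
where $r_h<\min(d,c(n,h))$ is analytic, since it is defined by the vanishing of
minors, and $S_1$ is empty. Put $S=\bigcup_{h\geq2}S_h$.

\begin{lemma}\label{S}
We have $S=S_2\cup\dots\cup S_{k_0+1}$, so $S$ is analytic. If $d=c(n,k_0)$, then
$S=S_2\cup\dots\cup S_{k_0}$.
\end{lemma}

\noindent Proof: Choose a vector $v$ with $l_i(v)\neq0$ for all $i$.
Differentiation along $v$ turns a non-trivial relation $\sum_i b_il_i^{h+1}=0$
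into the non-trivial relation $\sum_i b_il_i(v)\,l_i^h=0$. Hence
$S_{h+1}\subset S_h$ whenever $c(n,h)\geq d$.
\QED

The web is ordinary when this set is nowhere dense, which we assume in the next
two sections.

\section{Computation of the spaces $E_q$}

Fix a point of $M_0\setminus S$. For each $h\geq1$, choose a set $I_h$ of
$\min(d,c(n,h))$ indices such that the $l_i^h$, $i\in I_h$, are linearly
independent. For $h>k_0$ this set is $\{1,\dots,d\}$, so the same choice is valid
at all nearby points $m$. Call the coefficient $a_{ih}$ {\bf free} if
$i\notin I_h$. There are exactly $\pi'(n,d)$ free
coefficients.\footnote{Such a choice of indices is used in [DL1] to trivialize
$\mathcal E$. Formal relations are described as in (\ref{formal}), by sums of
jets of first integrals, in [FP].}

\begin{lemma}\label{key}
\hfil\break
\indent $(i)$ For every $k\geq1$, an element of $E_{k-1}(m)$ is determined by its
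free coefficients.

$(ii)$ For $k\leq k_0$, the spaces $E_{k-1}(m)$ form a holomorphic vector bundle
over $M_0\setminus S$, locally trivialized by the free coefficients with
$h\leq k$.
\end{lemma}

\noindent Proof: The functions $t_i^h$ ($h\leq k$, $i\in I_h$) are linearly
independent in $\mm/\mm^{k+1}$. Indeed, if $h$ is the least exponent occurring in
a non-trivial combination of them, the term of degree $h$ of this combination is a
non-trivial combination of the $l_i^h$, $i\in I_h$, and so is not zero. By
(\ref{formal}), this proves $(i)$.

For $k\leq k_0$, the number of these functions is $\dim\mm/\mm^{k+1}$, so they
form a basis. Equation (\ref{formal}) then has exactly one solution with given
free coefficients, and this solution is holomorphic in $m$ by Cramer's rule.
\QED

\n{\bf Proof of the inequality in theorem \ref{bound}:} The jets of an abelian
relation at $m\notin S$ lie in $E_{k-1}(m)$ for every $k$. By $(i)$, its Taylor
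series, and hence its germ, is determined by its $\pi'(n,d)$ free coefficients.

If $m\in S$, any finite set of independent germs of abelian relations at $m$ is
defined on a connected neighbourhood of $m$. By the identity theorem, they remain
independent as germs at a point of this neighbourhood outside $S$. So there are at
most $\pi'(n,d)$ of them.
\QED

\section{Computation of the connection}

\noindent{\bf Proof of theorem \ref{connection}:} Let $d=c(n,k_0)$ and
$q=k_0-2$; we have $q\geq0$ because $d>n$. No coefficient with $h=k_0$ is free. By
lemma \ref{key}, $\mathcal E=E_q$ is therefore a bundle of rank $\pi'(n,d)$, and
the projection $E_{q+1}\to E_q$ is an isomorphism.

Let $V\subset M_0\setminus S$ be a small coordinate ball. A \emph{moving family}
is a family $\omega(x,y)$ of $1$-forms in the variable $y$, holomorphic on
$V\times V$, such that $\omega(x,\cdot)$ is admissible for each $x$.
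Admissibility is a linear condition which does not involve $x$, so the derivatives
$\partial_\lambda\omega=\partial\omega/\partial x_\lambda$ are again moving
families. Write $O(p)$ for anything holomorphic on $V\times V$ whose expansion in
powers of $y-x$ has no term of degree less than $p$. Then
\begin{equation}\label{order}
\partial_\lambda\,O(p+1)=O(p).
\end{equation}

\n{\it Definition of $\nabla$.} Say that a moving family $\omega$
\emph{represents} a holomorphic section $s$ of $\mathcal E$ over $V$ if
$$s(x)=j^q_x\,\omega(x,\cdot)\qquad\hbox{and}\qquad\Tr\omega=O(q+2).$$
This means that $j_x^{q+1}\omega(x,\cdot)$ is the unique lift of $s(x)$ to
$E_{q+1}$. So a representative is unique up to $O(q+2)$. One exists: if the
$a_{ih}(x)$ are the coefficients of the lift, take
\begin{equation}\label{rep}
\omega_i(x,y)=d_y\sum_{h=1}^{k_0}a_{ih}(x)\bigl(u_i(y)-u_i(x)\bigr)^h.
\end{equation}
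Now set
$$(\nabla s)(x)=\sum_{\lambda=1}^n
dx_\lambda\otimes j^q_x\bigl((\partial_\lambda\omega)(x,\cdot)\bigr).$$
By (\ref{order}), this does not depend on the representative. By (\ref{order})
again, $\Tr\partial_\lambda\omega=O(q+1)$, so the jets on the right lie in
$\mathcal E$. The map $\nabla$ is additive, and
$\nabla(fs)=df\otimes s+f\nabla s$ because $f(x)\omega(x,y)$ represents $fs$.
Finally, $\sum_\lambda dx_\lambda\otimes\partial_\lambda$ is the differential with
respect to $x$, which does not depend on the coordinates. Thus $\nabla$ is a
holomorphic connection on $\mathcal E$ over all of $M_0\setminus S$.

\n{\it Horizontal sections.} If $\eta$ is an abelian relation, then $j^q\eta$ is
represented by $\omega(x,y)=\eta(y)$, which does not depend on $x$. Hence
$\nabla j^q\eta=0$. The map $\eta\mapsto j^q\eta$ is injective, since a jet
includes the value.

Conversely, let $\omega$ represent a horizontal section $s$, so that
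$\partial_\lambda\omega=O(q+1)$ for all $\lambda$. Let $\eta(y)=\omega(y,y)$ be
the value at $y$ of the family of forms $\omega(y,\cdot)$. Then
$$\eta(y)-\omega(x,y)=\sum_\lambda(y_\lambda-x_\lambda)\int_0^1
(\partial_\lambda\omega)\bigl(x+\tau(y-x),\,y\bigr)\,d\tau=O(q+2).$$
So $\eta$ and $\omega(x,\cdot)$ have the same $(q+1)$-jet at $x$, for every $x$.
In particular $j^q\eta=s$. The equations $d\eta_i=0$, $\eta_i\wedge du_i=0$ and
$\Tr\eta=0$ at the point $x$ involve only the $1$-jet at $x$, and
$\omega(x,\cdot)$ satisfies them there. Hence $\eta$ is an abelian relation.

\n{\it Curvature.} As we saw in section 4, the rank of the web is attained at a
point outside $S$. It is therefore $\pi'(n,d)$ exactly when $\mathcal E$ has a
horizontal frame near some point. By the Frobenius theorem, this means that the
curvature vanishes on a non-empty open set, or equivalently on the whole connected
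manifold $M_0\setminus S$.
\QED

\begin{remark}\rm
Differentiating (\ref{rep}) shows that the coefficients of $\nabla s$ are
$$da_{ih}-(h+1)\,a_{i,h+1}\,du_i,\qquad 1\leq h\leq k_0-1.$$
In the variables $h!\,a_{ih}$, this is the expression given in [DL1] for the
connection of [CL], so the two connections coincide. Viewing jets as functions near
the diagonal goes back to Grothendieck ([G]), and the derivative with respect to
$x$ is a form of the Spencer operator ([S]). The only fact about it that we have
used is (\ref{order}).
\end{remark}

\section{Examples}

\subsection{Affine webs attaining the bound}\label{affine}

Take linear forms $l_1,\dots,l_d$ on $\C^n$ as first integrals. Each linear
relation $\sum_ib_il_i^h=0$ gives the abelian relation
$\bigl(b_i\,d(l_i^h)\bigr)_i$, and relations of different degrees are
independent. Therefore
\begin{equation}\label{lower}
\hbox{rank}\ \geq\ \sum_{h\geq1}(d-r_h).
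\end{equation}

\n{\bf Proof of optimality in theorem \ref{bound}:} Let $p_1,\dots,p_n$ be
distinct primes,\footnote{This use of primes is borrowed from sparse polynomial
interpolation ([GK], [BT]).} and take the pairwise non-proportional forms
$$l_i=p_1^{\,i-1}x_1+\dots+p_n^{\,i-1}x_n,\qquad 1\leq i\leq d.$$
The coefficient of a monomial $x^L$ in $l_i^h$ is $(p^L)^{i-1}$, times a
multinomial coefficient independent of $i$. The $c(n,h)$ integers
$p^L=p_1^{L_1}\cdots p_n^{L_n}$ with $|L|=h$ are distinct. So the Vandermonde
matrix $\bigl((p^L)^{i-1}\bigr)_{i,L}$ has maximal rank, that is,
$r_h=\min(d,c(n,h))$. Thus $S$ is empty, and the right side of (\ref{lower}) is
$\pi'(n,d)$.
\QED

This web is even in strong general position: any $n$ of the $l_i$ are
independent. Otherwise a non-zero real polynomial with at most $n$ terms would have
the $n$ positive roots $p_\lambda$, contrary to Descartes' rule of signs.

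\subsection{Case $n=3$, $d=9$}\label{nine}

Here $k_0=2$ and $\pi'(3,9)=9$. We show that $S_{k_0+1}$ cannot be left out of
$S$. Consider the affine web defined by the forms
$$x+\tau y+\tau^3z,\qquad \tau\in T=\{1,2,\dots,8,-36\}.$$
The determinant of three of these forms is a Vandermonde determinant times
$\tau_1+\tau_2+\tau_3$. It is never zero, so the web is in strong general
position.

The number $r_h$ is the dimension of the space of functions on $T$ spanned by the
monomials of degree $h$ in $1,\tau,\tau^3$. For $h=2$, these are
$1,\tau,\tau^2,\tau^3,\tau^4,\tau^6$, which are independent on nine points. Thus
$r_2=6$ and $S_2$ is empty. For $h=3$, they are $1,\tau,\dots,\tau^7,\tau^9$. The
polynomial $\prod_{\theta\in T}(\tau-\theta)$ is a combination of these, since the
elements of $T$ have sum zero. Thus $r_3\leq8$, and by (\ref{lower}) the rank is
at least $6+3+1=10$.

\subsection{Case $n<d<c(n,2)$}\label{small}

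In this range theorem \ref{bound} gives the optimal bound $d-n$. In [CL], such a
web is called ordinary if instead $E_1(m)=0$ outside a nowhere dense analytic set.

\begin{proposition}
A web which is ordinary in this second sense has rank $0$. Such webs exist if and
only if $2d\leq n+c(n,2)$.
\end{proposition}

\noindent Proof: The $1$-jet of an abelian relation lies in $E_1$. So the relation
vanishes on a dense subset of its domain, and is zero.

By (\ref{formal}), $E_1(m)$ is defined by $n+c(n,2)$ linear equations in $2d$
unknowns, so the inequality is necessary. Suppose that it holds, and take the
$l_i$ of section \ref{affine}. Their squares are independent. Since
$2d-n\leq c(n,2)$, we can choose quadratic forms $Q_{n+1},\dots,Q_d$ such that
$l_1^2,\dots,l_d^2,Q_{n+1},\dots,Q_d$ are independent. Put $u_i=l_i$ for
$i\leq n$ and $u_i=l_i+Q_i$ for $i>n$. At the origin, (\ref{formal}) with $k=2$
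reads
$$\sum_ia_{i1}l_i=0,\qquad \sum_{i>n}a_{i1}Q_i+\sum_ia_{i2}l_i^2=0.$$
The second equation forces all coefficients other than $a_{11},\dots,a_{n1}$ to
vanish, and the first then forces these to vanish too. Hence $E_1=0$ at the
origin, and therefore on a neighbourhood of it.
\QED

\bigskip
\noindent{\bf References}

\n[BT] M. Ben-Or and P. Tiwari, A deterministic algorithm for sparse multivariate
polynomial interpolation, Proc. 20th ACM Symposium on Theory of Computing, 1988,
301--309.

\n[CL] V. Cavalier and D. Lehmann, Ordinary holomorphic webs of codimension one,
arXiv:math/0703596; Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11, 2012, 197--214.

\n[DL1] J.-P. Dufour and D. Lehmann, Calcul explicite de la courbure des tissus
calibr\'es ordinaires, arXiv:1408.3909, 2014.

\n[DL2] J.-P. Dufour and D. Lehmann, Rank of ordinary webs in codimension one: an
effective method, arXiv:1703.03725; Pure Appl. Math. Q. 16, 2020, 1587--1607.

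\n[FP] G. Fazoli and J. V. Pereira, Abelian relations are Liouvillian,
arXiv:2609.21007, 2026.

\n[G] A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, \S16, Publ.
Math. IH\'ES 32, 1967.

\n[GK] D. Grigoriev and M. Karpinski, The matching problem for bipartite graphs
with polynomially bounded permanents is in NC, Proc. 28th IEEE Symposium on
Foundations of Computer Science, 1987, 166--172.

\n[H] A. H\'enaut, On planar web geometry through abelian relations and
connections, Ann. of Math. 159, 2004, 425--445.

\n[Pa] A. Pantazi, Sur la d\'etermination du rang d'un tissu plan, C. R. Acad. Sci.
Roumanie 2, 1938, 108--111.

\n[Pe] J. V. Pereira, Resonance webs of hyperplane arrangements, arXiv:1004.0122,
2010.

\n[PP] J. V. Pereira and L. Pirio, An invitation to web geometry, arXiv:1107.0595;
IMPA Monographs 2, Springer, 2015.

\n[S] D. C. Spencer, Overdetermined systems of linear partial differential
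equations, Bull. Amer. Math. Soc. 75, 1969, 179--239.

\n[T] J.-M. Tr\'epreau, Alg\'ebrisation des tissus de codimension 1: la
g\'en\'eralisation d'un th\'eor\`eme de Bol, in Inspired by S. S. Chern, Nankai
Tracts in Mathematics 11, World Scientific, 2006.

\end{document}
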